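\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\def\R{{\mathbf R}}
\def\Sch{{\mathcal S}}
\def\O{\mathcal O}
\def\d{{\partial}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[Breakdown before the Ehrenfest time]{Breakdown of nonlinear coherent
states before the Ehrenfest time in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider coherent states of critical size for the semi-classical defocusing
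cubic Schr\"odinger equation. Carles and Fermanian-Kammerer described them by a
nonlinear envelope equation, up to the Ehrenfest time $c\log(1/\eps)$ in
dimension one, but only for times of order $\log\log(1/\eps)$ in dimension three.
We prove that in dimension three the Ehrenfest time cannot be reached if the
potential is allowed to depend on time. For any given profile, however small, we
construct one smooth subquadratic potential, independent of $\eps$, such that
along a sequence $\eps_n\to0$ the exact solution and the wave packet become
orthogonal at times $o(\log(1/\eps_n))$. The cause is a super-exponential
instability of the Gross--Pitaevskii equation in a bounded, smoothly varying
harmonic trap. It occurs although the Sobolev norms and momenta of the envelope
grow at most exponentially, which we prove for every bounded trap.
\end{abstract}
\maketitle

\section{Introduction}

We study the limit $\eps\to0$ for the Gross--Pitaevskii equation on
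$\R_+\times\R^3$, with a coherent state as initial datum:
\begin{equation}\label{eq:NLS}
\left\{\begin{aligned}
i\eps\d_t\psi^\eps+\frac{\eps^2}2\Delta\psi^\eps
 &=V(t,x)\psi^\eps+\eps^{5/2}|\psi^\eps|^2\psi^\eps,\\
\psi^\eps(0,x)&=\eps^{-3/4}a\Big(\frac{x-x_0}{\sqrt\eps}\Big)
 e^{i\xi_0\cdot(x-x_0)/\eps},\qquad a\in\Sch(\R^3).
\end{aligned}\right.
\end{equation}
The factor $\eps^{5/2}$ is the critical coupling identified in \cite{CF}. We work
with the potentials of \cite{Ca11,CDS}, which include the time dependent traps
used for Bose--Einstein condensates.

\begin{hyp}\label{hyp:V}
$V$ is smooth and real, $V(t,0)$ and $\nabla V(t,0)$ are bounded, and
$\d_x^\gamma V\in L^\infty(\R_+\times\R^3)$ for all $|\gamma|\ge2$.
\end{hyp}

\subsection{The wave packet approximation}
Let $(x(t),\xi(t))$ be the classical trajectory issued from $(x_0,\xi_0)$, $S(t)$
its action, and $Q(t)=\mathrm{Hess}\,V(t,x(t))$. The nonlinear coherent state is
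\[
\varphi^\eps(t,x)=\eps^{-3/4}u\Big(t,\frac{x-x(t)}{\sqrt\eps}\Big)
e^{i(S(t)+\xi(t)\cdot(x-x(t)))/\eps},
\]
where the envelope $u$ solves
\begin{equation}\label{eq:u}
i\d_tu+\frac12\Delta u=\frac12\langle Q(t)y,y\rangle u+|u|^2u,\qquad u(0)=a.
\end{equation}
In the linear case, $\psi^\eps-\varphi^\eps$ is small in $L^2$ up to the Ehrenfest
time $c\log(1/\eps)$; see e.g.\ \cite{CR97}. For time independent potentials,
Carles and Fermanian-Kammerer \cite{CF} proved the same for the one-dimensional
cubic equation. In dimension three they reached only $c\log\log(1/\eps)$, under a
hypothesis $(Exp)_4$ of exponential growth for the Sobolev norms and momenta of
$u$. They traced the difference to the use of Strichartz estimates.

Later work has given exponential bounds for $u$ when $Q$ decays \cite{Ha13,CDS},
and an approximation which is uniform in time for a class of short range
potentials \cite{Ca16}. For general bounded $Q$, Carles and Drumond Silva
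\cite{CDS} obtained an exponential bound in the energy space, and a double
exponential bound for higher norms. To our knowledge, it was not known whether
the approximation can fail before the Ehrenfest time for a fixed potential and a
fixed profile.

\subsection{Main results}
We show that it can, and that this may happen to any profile.

\begin{theorem}\label{theo:main}
Let $\mathcal A$ be a countable union of bounded subsets of $\Sch(\R^3)$, and
$x_0=\xi_0=0$. There exist a potential
\[
V(t,x)=\frac12\sum_{j=1}^3q_j(t)x_j^2+W(t,x)
\]
and sequences $\eps_n\to0$, $t_n=o(\log(1/\eps_n))$, with the following
properties. The functions $q_j$ and $W$ are real, smooth, and bounded with all
their derivatives; $W$ vanishes in a neighborhood of $\R_+\times\{0\}$; and for
every $a\in\mathcal A$,
\[
\langle\psi^{\eps_n}(t_n),\varphi^{\eps_n}(t_n)\rangle_{L^2}\longrightarrow0 .
\]
In particular, for every $c>0$,
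\begin{equation}\label{eq:fail}
\limsup_{\eps\to0}\ \sup_{0\le t\le c\log\frac1\eps}
\|\psi^\eps(t)-\varphi^\eps(t)\|_{L^2}\ge\sqrt2\,\|a\|_{L^2}.
\end{equation}
Moreover, \eqref{eq:fail} holds for all $a$ in a dense $G_\delta$ subset of
$\Sch(\R^3)$.
\end{theorem}

For instance, $\mathcal A$ may consist of all products of a polynomial and a
complex Gaussian. Since $V$ is exactly quadratic near the trajectory, higher order
correctors vanish and cannot repair the approximation. In fact $\varphi^{\eps_n}$
solves \eqref{eq:NLS} on $[0,t_n]$ up to an error $\O(\eps_n^\infty)$. The failure
comes from an instability of the envelope equation itself.

\begin{theorem}\label{theo:unstable}
Let $q_j$, $t_n$ be as in Theorem~\ref{theo:main}, and
$Q=\mathrm{diag}(q_1,q_2,q_3)$. For every $a\in\mathcal A$ there are
$a_n\in\Sch(\R^3)$ such that for large $n$,
\[
\|a_n-a\|_{\Sigma^n}\le e^{-nt_n},
\]
and the solutions $u_n$, $u$ to \eqref{eq:u} with data $a_n$, $a$ satisfy
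$\langle u_n(t_n),u(t_n)\rangle_{L^2}\to0$.
\end{theorem}

This instability is invisible in the growth of norms.

\begin{proposition}\label{prop:exp}
Let $Q$ be any bounded continuous family of real symmetric matrices, and
$a\in\Sch(\R^3)$. For every $p$ there is $C$ such that the solution to
\eqref{eq:u} satisfies $\|u(t)\|_{\Sigma^p}\le Ce^{Ct}$ for all $t\ge0$.
\end{proposition}

Thus the hypotheses $(Exp)_k$ always hold for the defocusing cubic equation in
dimension three, as was expected in \cite{CF}. The $\log\log$ theorem of \cite{CF}
is therefore unconditional in this case, and our counterexample satisfies its
growth hypothesis.

\begin{remark}[What is left open]
Theorem~\ref{theo:unstable} shows that the exponential stability estimate behind
the Ehrenfest time cannot follow from bounds on $Q$ and its derivatives. However,
we do not settle the case of \emph{time independent} $V$. There the operator
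$-i\dot x(t)\cdot\nabla-\ddot x(t)\cdot y$ commutes with the linear part of
\eqref{eq:u}, so the linear flow can focus a profile in all three directions only
near a turning point, and our construction does not carry over. Nor do we prove
that $\log\log(1/\eps)$ is the optimal time scale.
\end{remark}

\subsection{The mechanism}
The trap is built in stages. A stage of length $\O(T)$ first stretches the packet
exponentially. A nearly isotropic harmonic trap then refocuses it every half
period. The focus is astigmatic: it splits into two line foci. Each of them is
governed by the one-dimensional cubic equation, whose scattering map changes only
the phase. As a result, a half period acts on the profile like
\begin{equation}\label{eq:split}
v\longmapsto e^{i\tau\d_3^2/2}\big(ve^{-i\Phi[|v|^2]}\big),\qquad
\Phi[|v|^2]\approx4\Theta|v|^2 ,
\end{equation}
with $\tau$ exponentially small. Thanks to the logarithmic long range phase,
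$\Theta$ can be made as large as we please while the trap stays bounded. Under
\eqref{eq:split}, a smooth profile only accumulates a phase, but a ripple of
frequency $|\tau|^{-1/2}$ is multiplied by a factor of order $\Theta$ at each step.
We let $\Theta$ grow from one stage to the next.

Several ingredients come from earlier work. Iterated scattering operators in a
harmonic trap, and the logarithmic phase at a one-dimensional focus, appear in
\cite{Ca03} and \cite{Ca01}. We use the asymptotics of Zakharov and Manakov
\cite{ZM}, in the form proved in \cite{DZ}, and a bootstrap of the type of
\cite{HN}. The high frequency instability of maps like \eqref{eq:split} is known
for split-step schemes \cite{WH} and for kicked interactions \cite{Gu}. The final
conversion of a small density difference into a large phase difference is the
decoherence effect of \cite{CCT,BZ,Ca07}. Proposition~\ref{prop:exp} uses a
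modified energy in the spirit of \cite{PTV}.

\subsection{Outline of the paper}
Section~\ref{sec:profile} introduces the profile equation. We cross one line focus
in Section~\ref{sec:line}, and define the trap and justify \eqref{eq:split} in
Section~\ref{sec:trap}. The instability is proved in Section~\ref{sec:ripple},
the two theorems in Section~\ref{sec:proof}, and Proposition~\ref{prop:exp} in
Section~\ref{sec:exp}.

\begin{notation}
We set $D_j=-i\d_j$, and $(e_j)$ is the canonical basis of $\R^3$. We write
$\|v\|_0=\|v\|_{L^2}$, and for an integer $p\ge1$,
\[
\|v\|_p=\|v\|_{\Sigma^p}=\|v\|_0+\sum_Z\|Z^pv\|_0,\qquad
Z\in\{\xi_1,\xi_2,\xi_3,D_1,D_2,D_3\},
\]
where $\xi$ denotes the variable of $v$. This norm controls all
$\|\xi^\alpha\d^\beta v\|_0$ with $|\alpha|+|\beta|\le p$. We freely use the
interpolation inequality $\|v\|_p\le C\|v\|_0^{1-p/p'}\|v\|_{p'}^{p/p'}$ for
$p\le p'$, and the fact that for $p\ge2$, $\Sigma^p$ is an algebra contained in
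$L^1\cap L^\infty$.
\end{notation}

\section{The profile equation}\label{sec:profile}

Consider $i\d_tu+\frac12\Delta u=Vu+|u|^2u$ under Assumption~\ref{hyp:V}. By
\cite{CDS}, solutions are global and $\|u(t)\|_1\le Ce^{Ct}$. The endpoint
Strichartz estimate, which holds on short intervals of uniform length
\cite{KT,Ca11}, and the bound $\||u|^2h\|_{L^{6/5}}\le\|u\|_{L^6}^2\|h\|_0$ give
\begin{equation}\label{eq:G}
\int_0^tG\le Ce^{Ct},\qquad G:=\|u\|_{W^{1,6}}^2+\|yu\|_{L^6}^2 .
\end{equation}
Since $W^{1,6}\subset L^\infty$, energy estimates then propagate every $\Sigma^p$
norm. On a bounded time interval, the resulting bounds depend only on the bounds
for $V$ and for the datum. All solutions below take values in $\Sch$.

For $s\in\R^3$, let
\[
E(s)=\exp\Big(\frac i2\sum_js_j\d_j^2\Big),\quad[s]=\prod_j\langle s_j\rangle,
\quad N_s(v)=E(-s)\big(|E(s)v|^2E(s)v\big).
\]
Use the dispersive estimate in the variables for which $|s_j|\ge1$, and the Fourier
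transform in the others. As $\Sigma^2\subset L^1$ is invariant under partial
Fourier transforms,
\begin{equation}\label{eq:disp}
\|E(s)v\|_{L^\infty}^2\le C[s]^{-1}\|v\|_2^2 .
\end{equation}
For $|s|\le1$, $E(s)$ is uniformly bounded on $\Sigma^p$, and
$\|E(s)v-v\|_p\le C|s|\|v\|_{p+2}$.

The equations we shall meet have the form
\begin{equation}\label{eq:prof}
i\d_tv=c(t)N_{s(t)}(v),\qquad c\ge0 .
\end{equation}
We attach to \eqref{eq:prof} the quantities
\[
\omega(t)=c(t)/[s(t)],\qquad
M(v)=c(t)\|E(s(t))v\|_{L^\infty}^2\le C\omega(t)\|v\|_2^2 .
\]
The weight $\omega$ will always be locally bounded.

\begin{lemma}\label{lem:tame}
Let $p\ge2$. The map $N_s$ is given by a real-trilinear form on $\Sigma^p$ of norm
at most $C_p/[s]$, and
\begin{equation}\label{eq:ss}
\|N_s(v)-N_{s'}(v)\|_0\le C|s-s'|\,[s]^{-1}\|v\|_2^3\qquad\text{if }|s-s'|\le1 .
\end{equation}
If $v,v'$ solve \eqref{eq:prof} on $[t_0,t]$, then, with integrals over this
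interval,
\begin{align}
\|v(t)-v'(t)\|_0&\le\|v(t_0)-v'(t_0)\|_0\exp\Big(C\int M(v)+M(v')\Big),
\label{eq:lip}\\
\|v(t)\|_p&\le\|v(t_0)\|_p\exp\Big(C_p\int M(v)\Big),\label{eq:tame}\\
\|v(t)\|_p&\le C_p\,e^{\int M(v)}
\Big(\|v(t_0)\|_p+\Big(1+\int\omega\|v\|_3^2\Big)^p\Big).\label{eq:sharp}
\end{align}
In \eqref{eq:sharp}, $C_p$ also depends on a bound for $\|v\|_0$.
\end{lemma}

The point of \eqref{eq:sharp} is that the exponential factor does not depend on $p$.

\begin{proof}
The operator $E(s)ZE(-s)$ is $D_j$ or $\xi_j-s_jD_j$. If $s_j\ne0$, it has the form
$\beta e^{i\phi}D_je^{-i\phi}$ with $\beta,\phi$ real; the case $s_j=0$ follows by
continuity. Put $h=e^{-i\phi}E(s)v$, so that $Z^pN_s(v)$ corresponds to
$\beta^pD_j^p(|h|^2h)$. Moser's inequality, applied in the variable $\xi_j$, reads
\[
\|\d_j^{a_1}h_1\,\d_j^{a_2}h_2\,\d_j^{a_3}h_3\|_0
\le C\sum_i\|\d_j^{a_1+a_2+a_3}h_i\|_0\prod_{l\ne i}\|h_l\|_{L^\infty}.
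\]
It gives $\|cN_s(v)\|_p\le C_pM(v)\|v\|_p$, hence \eqref{eq:tame}, and with
\eqref{eq:disp} it gives the trilinear bound. We also have
$\|cN_s(v)-cN_s(v')\|_0\le C(M(v)+M(v'))\|v-v'\|_0$, hence \eqref{eq:lip}. Estimate
\eqref{eq:ss} follows from these bounds and $N_s(v)=E(s'-s)N_{s'}(E(s-s')v)$.

Finally, $\d_j^p(|h|^2h)=2|h|^2\d_j^ph+h^2\d_j^p\bar h+R$, where at least two
factors are differentiated in each term of $R$. Moser's inequality for
$(\d_jh,\d_jh,h)$ and \eqref{eq:disp} yield
\[
c|\beta|^p\|R\|_0\le C_p\omega\|v\|_3^2\big(\|Z^{p-1}v\|_0+\|Z^{p-2}v\|_0\big).
\]
The term $2|h|^2\d_j^ph$ drops out of the energy estimate. So $X=1+\|Z^pv\|_0$
satisfies $\dot X\le M(v)X+C_p\omega\|v\|_3^2X^{1-1/p}$. Gronwall's lemma for
$X^{1/p}$ gives \eqref{eq:sharp}.
\end{proof}

In particular, on an interval where $\|v(t_0)\|_2^2\int\omega$ is small,
\begin{equation}\label{eq:weak}
\|v(t)-v(t_0)\|_p\le C_p\|v(t_0)\|_2^2\|v(t_0)\|_p\int\omega .
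\end{equation}

Now let $Q=\mathrm{diag}(q_j)$. Choose solutions $\nu_j,\mu_j$ of
$\ddot\nu+q_j\nu=0$ with $\nu_j\dot\mu_j-\dot\nu_j\mu_j=1$, and set
\[
s_j=\mu_j/\nu_j,\qquad c=|\nu_1\nu_2\nu_3|^{-1},\qquad\text{so that}\quad
\dot s_j=\nu_j^{-2},\quad\omega=\prod_j(\nu_j^2+\mu_j^2)^{-1/2}.
\]
The \emph{profile} $v$ of $u$ is defined by the lens transform
\begin{equation}\label{eq:lens}
u(t,y)=e^{i\gamma}c^{1/2}\exp\Big(i\sum_j\frac{\dot\nu_jy_j^2}{2\nu_j}\Big)
\big(E(s)v\big)(t,y/\nu),\qquad y/\nu=(y_j/\nu_j)_j .
\end{equation}
Here $\gamma$ is the Maslov phase, constant between the zeros of the $\nu_j$. By the
generalized Mehler formula (see \cite{Ca11}), $v\mapsto u$ is the linear propagator
composed with a fixed metaplectic operator; in particular it is unitary and
continuous in time. Equation~\eqref{eq:u} becomes \eqref{eq:prof}, with
$M(v)=\|u\|_{L^\infty}^2$. An additional potential $P(t,y)$ adds the term
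$E(-s)P(t,\nu\xi)E(s)v$ to its right hand side.

We shall twice use a modulated energy. Suppose that
$i\d_\theta U+\frac12\sum\kappa_j\d_j^2U=\kappa_0|U|^2U$, with positive coefficients
depending on $\theta$, and let $\rho$ be real and independent of $\theta$. Then
$H=\sum\kappa_j\|\d_jU\|_0^2+\kappa_0\||U|^2-\rho\|_0^2$ satisfies
\begin{equation}\label{eq:H}
\dot H=\sum\dot\kappa_j\|\d_jU\|_0^2+\dot\kappa_0\||U|^2-\rho\|_0^2
-2\kappa_0\sum\kappa_j\int\d_j\rho\,\IM(\bar U\d_jU).
\end{equation}

\section{Crossing a line focus}\label{sec:line}

From now on $\Theta\ge1$ is fixed, $T$ is large, and
\[
\ell=e^{-T},\qquad g=\Theta/T,\qquad\theta_1=\ell^{-1/2}.
\]
Constants may depend on $\Theta$, but never on $T$. Let $L_j=\log|D_j|$. Then
\begin{equation}\label{eq:log}
\|L_jh\|_{L^\infty}\le C\|h\|_2,\qquad
\|L_jh\|_0\le T\|h\|_0+\ell^{1/4}\|h\|_2 .
\end{equation}
The first bound is the Cauchy--Schwarz inequality on the Fourier side. For the
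second, split the frequencies at $\ell$ and $1/\ell$.

\begin{definition}
A family of functions $v\in\Sch(\R^3)$, depending on $T$ and possibly on other
parameters, is \emph{regular} if there is $C$ such that for large $T$,
\[
\|v\|_8\le T^C,\qquad\||v|^2\|_3\le C,\qquad
|v|+T^{-1}|\nabla v|\le C\langle\xi\rangle^{-2}.
\]
\end{definition}

This notion is stable in the following sense. Let $v$ be regular, and let $\phi$ be
real with $\|\nabla\phi\|_{L^\infty}\le C$ and $\|\phi\|_{W^{6,\infty}}\le T^C$. Then
\begin{equation}\label{eq:stab}
\|v'\|_8\le T^C\ \text{ and }\ \|v'-ve^{i\phi}\|_0\le\ell^{1/C}
\quad\Longrightarrow\quad v'\text{ is regular}.
\end{equation}
Indeed, $v'-ve^{i\phi}$ is exponentially small in $\Sigma^5$ by interpolation.

For $j\in\{1,2\}$, consider
\begin{equation}\label{eq:1d}
i\d_\theta v=\frac g{|\theta|}N_{-e_j/\theta}(v),\qquad\theta\in\R ,
\end{equation}
for which $\omega=g/\langle\theta\rangle$. The variables other than $\xi_j$ are
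parameters. On each line parallel to $e_j$, the function
$\mathsf q=e^{i\theta\d_x^2/2}\mathcal F^{-1}v$ solves
\begin{equation}\label{eq:q}
i\d_\theta\mathsf q+\frac12\d_x^2\mathsf q=g|\mathsf q|^2\mathsf q,\qquad
\mathsf q(\theta,\theta\xi_j)=(i\theta)^{-1/2}e^{i\theta\xi_j^2/2}U,\quad
U=E(-e_j/\theta)v .
\end{equation}

\begin{lemma}\label{lem:ZM}
On each line, there are functions $f_\pm$ such that
$U-f_\pm e^{\mp ig|f_\pm|^2\log|\theta|}\to0$ uniformly as $\theta\to\pm\infty$. With
$\rho=g|f_-|^2$, they satisfy
\[
f_+=f_-\exp\big(i(4L_j\rho+\Upsilon(\rho))\big),\qquad
\Upsilon(\rho)=4\gamma_E\rho+2\arg\Gamma(1+i\rho),
\]
where $\gamma_E$ is Euler's constant. The function $\Upsilon$ is real and smooth.
\end{lemma}

\begin{proof}
The function $Y(t,x)=\sqrt g\,\mathsf q(2t,x)$ solves $iY_t+Y_{xx}=2|Y|^2Y$ with a
Schwartz datum. Let $r$ be its reflection coefficient, and
$\rho=-\frac1{2\pi}\log(1-|r|^2)$. By \cite[Theorem~1.10]{DZ}, as $t\to+\infty$,
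uniformly in $z=x/2t$,
\[
Y=t^{-1/2}\alpha(z)e^{ix^2/4t-i\rho(z)\log2t}+o(t^{-1/2}),\qquad|\alpha|^2=\rho/2,
\]
\[
\arg\alpha(z)=-2\int_{-\infty}^z\log(z-z')\rho'(z')dz'+\frac\pi4
+\arg\Gamma(i\rho(z))+\arg r(z).
\]
This gives $\sqrt gf_+=\sqrt2e^{i\pi/4}\alpha$. The solution $\bar Y(-t,x)$ has
reflection coefficient $\overline{r(-z)}$, as one sees by conjugating the
Zakharov--Shabat system. Its outgoing profile is $\overline{f_-(-z)}$. Hence
$g|f_\pm|^2=\rho$, and
\[
\arg f_+-\arg f_-=-2\int\mathrm{sgn}(z-z')\log|z-z'|\,\rho'(z')dz'
+2\arg\Gamma(1+i\rho).
\]
The derivative of $\mathrm{sgn}(z)\log|z|$ acts by convolution as the multiplier
$-2(\log|D|+\gamma_E)$.
\end{proof}

Set $\Psi_j[\rho]=g(T-4L_j)\rho-\Upsilon(g\rho)$. The next result is a quantitative
form of Lemma~\ref{lem:ZM}, valid for profiles which oscillate at frequency $T$.

\begin{proposition}\label{prop:line}
Let $v$ solve \eqref{eq:1d}, with $v_-=v(-\theta_1)$ regular. Then
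$v_+=v(\theta_1)$ is regular, $\int_{-\theta_1}^{\theta_1}M(v)\le C$, and
\begin{equation}\label{eq:line}
\big\|v_+-v_-e^{-i\Psi_j[|v_-|^2]}\big\|_0+\big\||v_+|^2-|v_-|^2\big\|_2
\le\ell^{1/3}.
\end{equation}
\end{proposition}

\begin{proof}
On each line, the mass and energy of $\mathsf q$ are bounded, as one sees at
$\theta=-\theta_1$. Hence
\begin{equation}\label{eq:Mg}
M(v)=g\sup|\mathsf q|^2\le Cg\qquad\text{for all }\theta .
\end{equation}
By Lemma~\ref{lem:tame}, $v$ is global, and depends continuously on $g$ in
$\Sigma^2$. We assume at first that
\begin{equation}\label{eq:boot}
\int_{-\theta_1}^{\theta_1}M(v)\le\log T,\qquad
\|v_+\|_{L^\infty}\le\|v_-\|_{L^\infty}+1 .
\end{equation}
Then $\|v_+\|_8\le T^C$ by \eqref{eq:tame}.

\emph{Step 1: the region $|\theta|\ge\theta_1$.} Start from $\pm\theta_1$. So long as
$\|v\|_{L^\infty}\le\|v_-\|_{L^\infty}+2$ and $\|v\|_4\le|\theta|^{1/20}$, we have
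$M(v)\le Cg/|\theta|$. Thus $\|v\|_4\le T^C|\theta|^{Cg}\le\frac12|\theta|^{1/20}$,
since $g\to0$. Moreover,
\[
i\d_\theta v=\frac g{|\theta|}|v|^2v+R,\qquad
\|R\|_2\le C\theta^{-2}\|v\|_4^3\le C|\theta|^{-37/20}.
\]
As $|\d_\theta|v||\le|R|$, both bounds persist up to $\pm\infty$. The derivatives in
$\theta$ of $|v|^2$ and of $ve^{\pm ig|v|^2\log|\theta|}$ are $\O(|\theta|^{-9/5})$,
in $\Sigma^2$ and in $L^2\cap L^\infty$ respectively. The limits of these two
functions are the $|f_\pm|^2$ and $f_\pm$ of Lemma~\ref{lem:ZM}, and in the same norms
\[
|v_\pm|^2=|f_\pm|^2+\O(\ell^{2/5}),\qquad
v_\pm e^{\pm ig|v_\pm|^2T/2}=f_\pm+\O(\ell^{2/5}).
\]
Lemma~\ref{lem:ZM} and \eqref{eq:log} give \eqref{eq:line}. By \eqref{eq:stab}, $v_+$
is regular, and $\|v_+\|_{L^\infty}=\|v_-\|_{L^\infty}+o(1)$.

\emph{Step 2: the region $|\theta|\le\theta_1$.} By \eqref{eq:Mg}, the interval
$|\theta|\le T$ contributes at most $C\Theta$ to $\int M(v)$. For
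$-\theta_1\le\theta\le-T$, use the time variable $s=-1/\theta\in[\ell^{1/2},1/T]$.
On each line,
\[
i\d_sU+\frac12\d_j^2U=\frac gs|U|^2U .
\]
At $s=\ell^{1/2}$, $U-v_-$ is exponentially small in $\Sigma^5$, so
$|U|+T^{-1}|\nabla U|\le C\langle\xi\rangle^{-2}$. Apply \eqref{eq:H} on the line,
with $\rho=|U|^2$ taken at that time. Since $g/s$ decreases, we get
$\frac d{ds}\sqrt H\le CgT/s$. Therefore $\|\d_jU\|_{L^2(\R)}\le CT$ on the whole
interval.

Let $\chi_\lambda$ be a smooth cutoff adapted to an interval $I$ of length $\lambda$.
The local conservation of mass gives
$|\frac d{ds}\|\chi_\lambda U\|_{L^2(\R)}|\le CT/\lambda$, hence
$\|U(s)\|_{L^2(I)}\le C(\lambda^{1/2}+sT/\lambda)$. With $\lambda=(sT)^{2/3}$, we infer
\[
\|U(s)\|_{L^\infty(I)}^2\le\lambda^{-1}\|U\|_{L^2(I)}^2
+2\|U\|_{L^2(I)}\|\d_jU\|_{L^2(\R)}\le C\big(1+T(sT)^{1/3}\big).
\]
This is uniform in $I$ and in the line, so
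\[
\int_{-\theta_1}^{-T}M(v)\,d\theta
=g\int_{\ell^{1/2}}^{1/T}\|U\|_{L^\infty}^2\frac{ds}s\le CgT=C\Theta .
\]
The function $\bar v(-\theta)$ also solves \eqref{eq:1d}, and $v_+$ is regular. So the
same argument covers $T\le\theta\le\theta_1$.

\emph{Step 3: removal of \eqref{eq:boot}.} The above estimates are uniform when $g$ is
replaced by $g'\in[0,g]$. For large $T$ they strictly improve \eqref{eq:boot}, which is
obvious for $g'=0$. We conclude by continuity in $g'$.
\end{proof}

\section{The trap and its return map}\label{sec:trap}

This section and the next one prove the following statement, which describes one
stage of the construction.

\begin{proposition}\label{prop:stage}
Let $\mathcal B_0\subset\Sch(\R^3)$ be bounded, $N\ge1$ and $\delta>0$. For every
large $T$, there exist $t_*\in(0,6T)$, real functions $q_j\in C^\infty([0,6T])$ and a
real function $P\in C_c^\infty((0,t_*)\times(\R^3\setminus\{0\}))$ such that:
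\begin{enumerate}
\item $q_j=-1$ near $0$ and near $6T$, and for each $p\ge0$, $|q_j^{(p)}|$ is bounded
by a constant depending only on $p$.
\item $|\d_{t,y}^\alpha P|\le C_\alpha e^{(3|\alpha|+3-N)T}$, with $C_\alpha$
independent of $T$.
\item Let $u$ solve the equation \eqref{eq:u} with $Q=\mathrm{diag}(q_j)$, and let
$\tilde u$ solve it with the additional term $P\tilde u$ on the right. If
$u(0),\tilde u(0)\in\mathcal B_0$ and $\|\tilde u(0)-u(0)\|_0\le e^{-2NT}$, then
$|\langle\tilde u(t_*),u(t_*)\rangle|\le\delta$.
\item If $2\le p<N$ and $u(0)\in\mathcal B_0$, there is a solution $u'$ of the same
equation as $u$ such that $\|u'(0)-u(0)\|_p\le e^{(p-N)T}$ and
$|\langle u'(t_*),u(t_*)\rangle|\le\delta$.
\end{enumerate}
\end{proposition}

\subsection{Definition of the trap}
The constant $\Theta$ and an integer $1\le m\le T$ will be fixed in
Section~\ref{sec:ripple}. Set
\[
k=e^{T/1000},\qquad\tau=-\pi/k^2,\qquad\varpi=1+\tau\ell^2/\pi,\qquad
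d_1=0,\quad d_2=\ell^3/g .
\]
We shift time so that the stage starts at $t_{\rm in}=-2T-10$. For $t\ge-2$, we take
$Q=\mathrm{diag}(1,1,\varpi^2)$ and
\begin{equation}\label{eq:nu}
\begin{aligned}
\nu_j&=\ell^{-2}\sin(t-d_j),&\mu_j&=-\ell^2\cos(t-d_j)\qquad(j=1,2),\\
\nu_3&=\ell\cos\varpi t,&\mu_3&=(\ell\varpi)^{-1}\sin\varpi t .
\end{aligned}
\end{equation}
The functions $(\beta_1,\beta_2,\beta_3)=-(\nu_1,\nu_2,\mu_3)$ are positive on
$[-2,-\pi/2]$. Extend them smoothly to $[t_{\rm in},-\pi/2]$ so that:
\begin{itemize}
\item $\beta_j=e^{t-t_{\rm in}}$ for $t\le t_{\rm in}+T$;
\item $\beta_j\ge1/(2\ell)$ for $t\ge t_{\rm in}+T$;
\item each derivative of $\log\beta_j$ is bounded by an absolute constant.
\end{itemize}
On this interval we set $q_j=-\ddot\beta_j/\beta_j$, and we continue $\nu_j,\mu_j$ as
solutions.

We make one modification, which removes the astigmatism at the last focus. In $\nu_2$,
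we replace $d_2$ by $d_2\varrho(t)$, where $\varrho$ is a fixed smooth step going from
$1$ to $0$ on $[m\pi-2\pi/3,m\pi-\pi/3]$. There we set $q_2=-\ddot\nu_2/\nu_2$.
Afterwards, $\nu_2=\nu_1$ and $s_2=s_1+\O(\ell^4)$. Finally, after time $m\pi$ we bring
the $q_j$ to $-1$ in unit time. Assertion (1) holds, and
\begin{equation}\label{eq:outer}
\omega(t)\le C\ell^3/\sin^2t\qquad\text{if }-\pi/2\le t\le m\pi\text{ and }
\mathrm{dist}(t,\pi\mathbf Z)\ge\ell^{11/4}.
\end{equation}

\begin{lemma}\label{lem:prep}
There is a bounded set $\mathcal B\subset\Sch$, depending only on $\mathcal B_0$ and
not on $\Theta$, such that for large $T$ and $u(t_{\rm in})\in\mathcal B_0$, the profile
$v(t)$ lies in $\mathcal B$ for $t_{\rm in}\le t\le-\ell^{5/2}$. On this interval,
$\int\omega\le C$.
\end{lemma}

\begin{proof}
The ratios $\mu_1/\nu_1$, $\mu_2/\nu_2$, $\nu_3/\mu_3$ are $\O(\ell^2)$ at $-\pi/2$, and
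their derivatives are $\pm\beta_j^{-2}$. So $\nu_j$, $\mu_j$ and their derivatives are
bounded at $t_{\rm in}$, and $v(t_{\rm in})$ is bounded in $\Sch$.

On $[t_{\rm in},t_{\rm in}+T]$ we have $Q=-I$. Apply the lens transform with dilation
$e^{t'}$ in all directions, where $t'=t-t_{\rm in}$, and use the time
$s=(1-e^{-2t'})/2\in[0,1/2)$. This gives
\[
i\d_sU+\frac12\Delta U=\sqrt{1-2s}\,|U|^2U .
\]
The energy of $U$ decreases, so $U$ is bounded in $H^1$, and in $L^2_sL^\infty$ as in
\eqref{eq:G}. Hence $\int M(v)dt=\int\sqrt{1-2s}\,\|U\|_{L^\infty}^2ds\le C$, and
\eqref{eq:tame} applies. On this interval $\omega\le e^{-3t'}$. On the remaining
interval, $\int\omega\le C(T\ell^3+\ell^{1/2})$ by \eqref{eq:outer}, and
\eqref{eq:weak} applies.
\end{proof}

\subsection{One half period}
For $0\le n\le m$, set
\[
v_n=E(n\tau e_3)\,v(n\pi-\ell^{5/2}).
\]
Since $|n\tau|\le1$, the factor $E(n\tau e_3)$ is harmless in every $\Sigma^p$. We have
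\[
v_{n+1}=E(\tau e_3)F_n(v_n),
\]
where $F_n$ is the flow, over $I_n=[n\pi-\ell^{5/2},(n+1)\pi-\ell^{5/2}]$, of
\eqref{eq:prof} with $s$ replaced by $s-n\tau e_3$. In this paragraph, $s$ denotes this
shifted parameter.

We compare $F_n$ with a model of the form \eqref{eq:prof}, with coefficients
$(c^0,s^0)$. Let $t'=t-n\pi$. The \emph{central region} is $|t'|\le\ell^{5/2}$. For
$j=1,2$, it contains the \emph{window} $|\theta|\le\theta_1$, where
$\theta=\ell^{-4}\tan(t'-d_j)$. The windows have half length about
$\ell^{7/2}\ll d_2$. We define:
\begin{itemize}
\item in the $j$-th window, $c^0=g\dot\theta/|\theta|$ and $s^0=-e_j/\theta$, so that
the model is \eqref{eq:1d};
\item in the rest of the central region, $c^0=\ell^3/|t'(t'-d_2)|$ and $s^0=0$, so that
the model is $i\d_tv=c^0|v|^2v$;
\item outside the central region, $c^0=0$.
\end{itemize}
From \eqref{eq:nu} and $\ell^3=gd_2$, we read that in the central region
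\begin{equation}\label{eq:close}
c=c^0\big(1+\O(\ell^{1/2})\big),\qquad|s-s^0|\le C\ell^{1/2}.
\end{equation}
Outside it, $\int\omega\le C\ell^{1/2}$ by \eqref{eq:outer}. The integral of $c^0$ over
the complement of the windows is
\[
\Theta_0=4g\log(d_2/\ell^{7/2})+\O(g)=2\Theta+o(1).
\]
In particular, $\int_{I_n}\omega\le C$. We set $K(v)=ve^{-i\Phi[|v|^2]}$, where
\[
\Phi[\rho]=\Theta_0\rho+\Psi_1[\rho]+\Psi_2[\rho]
=(\Theta_0+2\Theta)\rho-4g(L_1+L_2)\rho-2\Upsilon(g\rho).
\]
By \eqref{eq:log}, $\Phi$ is smooth from the real elements of $\Sigma^2$ to $L^\infty$,
with bounds on bounded sets which are uniform in $T$.

\begin{proposition}\label{prop:step}
Let $v$ be regular and $0\le n<m$. Along the flow defining $F_n(v)$, the $\Sigma^8$ norm
is at most $T^C$, and $\int_{I_n}M\le C$. Moreover,
\begin{equation}\label{eq:step}
\|F_n(v)-K(v)\|_0\le\ell^{1/4},
\end{equation}
and for $w\in\Sch$ with $\|w\|_8\le k^{-1}$,
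\begin{equation}\label{eq:dstep}
\|F_n(v+w)-F_n(v)-K'(v)w\|_0\le\big(\ell^{1/10}+T^C\|w\|_8^{3/4}\big)\|w\|_8 .
\end{equation}
\end{proposition}

\begin{proof}
Let $v(t)$ be the exact solution and $v^0(t)$ the solution of the model, both with datum
$v$. The model consists of three explicit phase rotations and two line foci. By
Proposition~\ref{prop:line} and \eqref{eq:stab}, each piece preserves regularity, and
changes $|v^0|^2$ by at most $\ell^{1/3}$ in $\Sigma^2$. Hence the final value of $v^0$
is $K(v)+\O(\ell^{1/3})$ in $L^2$. Writing $M^0$ for the quantity $M$ of the model, we
also have $\int M^0(v^0)\le C$, and so $\|v^0(t)\|_8\le T^C$.

Suppose that $\|v(t)-v^0(t)\|_2\le1$ up to some time. In the central region,
\eqref{eq:disp} and \eqref{eq:close} give
\[
M(v)\le CM^0(v^0)+C\omega\|E(s-s^0)v-v^0\|_2^2\le CM^0(v^0)+C\omega ,
\]
and the same bound holds for $M(v^0)$. Outside the central region, both are at most
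$T^C\omega$. So $\int M(v)+M(v^0)\le C$, and $\|v(t)\|_8\le T^C$ by \eqref{eq:tame}. By
\eqref{eq:ss} and \eqref{eq:close},
\[
\int_{I_n}\|cN_s(v^0)-c^0N_{s^0}(v^0)\|_0\,dt\le T^C\ell^{1/2}.
\]
Gronwall's lemma gives $\|v(t)-v^0(t)\|_0\le T^C\ell^{1/2}$. By interpolation,
$\|v(t)-v^0(t)\|_2=o(1)$, which closes the bootstrap and proves \eqref{eq:step}.

To prove \eqref{eq:dstep}, let $\hat w=w/\|w\|_8$ and $0\le\lambda\le k^{-1}$. Then
$v+\lambda\hat w$ is regular. The difference $z$ of the solutions with data
$v+\lambda\hat w$ and $v$ satisfies $\|z\|_0\le C\lambda$ by \eqref{eq:lip}, hence
$\|z\|_2\le T^C\lambda^{3/4}$. It solves the linearized equation up to a source of $L^2$
norm at most $T^C\omega\|z\|_2\|z\|_0$. The linearized flow is bounded on $L^2$, because
$\int M(v)\le C$. Denoting it by $F_n'(v)$, we get
\begin{equation}\label{eq:taylor}
\|F_n(v+\lambda\hat w)-F_n(v)-\lambda F_n'(v)\hat w\|_0\le T^C\lambda^{7/4}.
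\end{equation}
The same Taylor estimate holds for $K$. Take $\lambda=\ell^{1/7}$, and apply
\eqref{eq:step} to $v$ and to $v+\lambda\hat w$. This gives
$\|(F_n'(v)-K'(v))\hat w\|_0\le T^C\ell^{3/28}\le\ell^{1/10}$. Now \eqref{eq:dstep}
follows from \eqref{eq:taylor} with $\lambda=\|w\|_8$.
\end{proof}

\section{Growth of a ripple and loss of coherence}\label{sec:ripple}

We fix the remaining parameters. Choose $A\ge1$, $c_0\in(0,1)$ and
$\chi\in C_c^\infty(\R^3\setminus\{0\};[0,1])$ such that every $f\in\mathcal B$ satisfies
\[
\|f\|_{L^\infty}\le A,\qquad\int_{\R^3\setminus\Omega}|f|^2\le\frac\delta2,\quad
\text{where }\Omega=\{\chi=1,\ |f|^2\ge c_0\}.
\]
These choices do not depend on $\Theta$. Next take $\Theta\ge1/c_0$ so large that
\begin{equation}\label{eq:Lambda}
\Lambda:=30A^2\Theta\quad\text{satisfies}\quad\log\Lambda\ge5000N\log(5A^2/c_0).
\end{equation}
Set $\eta=e^{-NT}$ and $B_n=\eta\Lambda^n$, and let $m$ be the largest integer such that
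$B_m\le k^{-24}$. For large $T$, we have $1\le m\le NT/\log\Lambda\le T$.

We write $X\preceq Y$ for $X\le e^{o(T)}Y$, where $o(T)$ is uniform in $n$ and in the
data. We shall use the following consequence of interpolation. Let $\kappa\in\{1,k\}$,
and let $C$ be independent of $p$. If $B\ge e^{-CT}$, then
\begin{equation}\label{eq:self}
\|w\|_0\preceq B\ \text{ and }\ \|w\|_p\preceq e^{CT}\kappa^p\ (\forall p)
\quad\Longrightarrow\quad\|w\|_p\preceq\kappa^pB\ (\forall p).
\end{equation}
Indeed, interpolation with $\Sigma^{p'}$ gives $\|w\|_p\preceq\kappa^pBe^{2CTp/p'}$, and
$p'$ is arbitrary.

The second hypothesis in \eqref{eq:self} will come from \eqref{eq:sharp}. If
$v_0,\dots,v_n$ are regular and $n<m$, then \eqref{eq:sharp} and
Proposition~\ref{prop:step} give
\begin{equation}\label{eq:high}
\|v_{n+1}\|_p\preceq e^{CT}(1+\|v_0\|_p),\qquad\text{with $C$ independent of }p .
\end{equation}

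\subsection{The unperturbed solution}
Let $f=v_0\in\mathcal B$, $\phi=\Phi[|f|^2]$ and $f_n=fe^{-in\phi}$. All derivatives of
$\phi$ are bounded, and $n\le T$. So the family $(f_n)_{n\le m}$ is regular, and
$\|f_n\|_p\preceq1$ for all $p$.

\begin{lemma}\label{lem:ref}
For all $p$ and $0\le n\le m$, we have $\|v_n-f_n\|_p\preceq k^{-2}$.
\end{lemma}

\begin{proof}
Suppose that $\|v_l-f_l\|_8\le k^{-1}$ for all $l\le n$, where $n<m$. Then these $v_l$ are
regular. By \eqref{eq:high} and \eqref{eq:self}, $\|v_l\|_p\preceq1$ for all $p$ and
$l\le n+1$. Consequently $\|K(v_l)\|_p\preceq1$.

For $l\le n$, \eqref{eq:step} and $|\tau|=\pi k^{-2}$ give
$\|v_{l+1}-K(v_l)\|_0\preceq k^{-2}$. By \eqref{eq:self}, this holds in every $\Sigma^p$.
Since $|K(v_l)|=|v_l|$, summation over at most $T$ steps gives
$\||v_l|^2-|f|^2\|_2\preceq k^{-2}$. Hence $\|v_{l+1}-v_le^{-i\phi}\|_0\preceq k^{-2}$.
Summing again and using \eqref{eq:self}, we get $\|v_{n+1}-f_{n+1}\|_p\preceq k^{-2}$.

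The factor $e^{o(T)}$ so obtained does not depend on $n$. The hypothesis therefore
propagates for large $T$.
\end{proof}

\subsection{The perturbed solution}
Let $\vartheta=k(\xi_1+\xi_2+\xi_3)$. Let $\zeta\ge0$ be a rescaled bump function of
integral one, supported in $J=[-2\ell^{5/2},-\ell^{5/2}]$. Define $P$ by
\[
P(t,\nu(t)\xi)=\eta\,\zeta(t)\chi(\xi)\cos\vartheta .
\]
On $J$, we have $|\nu_1|,|\nu_2|\approx\ell^{1/2}$ and $\nu_3\approx\ell$, and assertion
(2) of Proposition~\ref{prop:stage} follows.

Let $\tilde v$ be the profile of $\tilde u$. Define $\tilde v_n$ like $v_n$, and set
$w_n=\tilde v_n-v_n$. At the beginning of $J$, we have $\tilde v\in\mathcal B$ and
$\|\tilde v-v\|_0\le C\eta^2$, by Lemma~\ref{lem:prep} and \eqref{eq:lip}. On $J$, we have
$|s|+\int_J\omega\le C\ell^{1/2}$, so the operator $\Pi=E(-s)\,\chi\cos\vartheta\,E(s)$
satisfies
\[
\|\Pi h\|_p\le C_p(\|h\|_p+k^p\|h\|_0),\qquad
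\|\Pi h-\chi h\cos\vartheta\|_0\le Ck^2\ell^{1/2}\|h\|_2 .
\]
Since $\eta k^2\le1$, Gronwall's lemma shows that $\tilde v$ is bounded in $\Sigma^2$ on
$J$, and then that $\|\tilde v\|_p\le C_pk^p$ and $\|\tilde v-v\|_0\le C\eta$. Integrating
the equation for $\tilde v-v$ over $J$, we obtain
\begin{equation}\label{eq:seed}
\|\tilde v_0\|_p\le C_pk^p,\qquad\|w_0+i\eta\chi f\cos\vartheta\|_0\le k^{-1}\eta .
\end{equation}
After $J$, the two profiles solve the same equation.

The differential of $K$ is
\begin{gather*}
K'(v)w=e^{-i\Phi[|v|^2]}\big(w-iv\,\Phi'[|v|^2](2\RE\bar vw)\big),\\
\Phi'[\rho]=\Theta_0+2\Theta-2g\Upsilon'(g\rho)-4g(L_1+L_2).
\end{gather*}
Recall that $gT=\Theta$. From \eqref{eq:log} and Lemma~\ref{lem:ref}, we get
\begin{equation}\label{eq:Kprime}
\begin{aligned}
\|K'(f_n)w\|_0&\le(1+26A^2\Theta)\|w\|_0+T^C\ell^{1/4}\|w\|_2,\\
\|(K'(v_n)-K'(f_n))w\|_0&\preceq k^{-2}\|w\|_0+\ell^{1/4}\|w\|_2 ,
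\end{aligned}
\end{equation}
and $1+26A^2\Theta\le\Lambda$.

We now compute the action on ripples. Expanding the symbols at the frequencies $\pm k$,
we have for $h\in\Sch$,
\begin{equation}\label{eq:symb}
\|(L_j-\log k)(h\cos\vartheta)\|_0+\|(E(\tau e_3)-i)(h\cos\vartheta)\|_0
\le Ck^{-1}\|h\|_6 .
\end{equation}
For $L_j$, the singularity of the logarithm is square integrable, and it lies where the
Fourier transform of $h$ is $\O(k^{-4}\|h\|_6)$. Set
\[
b=2|f|^2\big(\Theta_0+2\Theta-2g\Upsilon'(g|f|^2)-8g\log k\big).
\]
As $8g\log k=\Theta/125$, we have $7\Theta|f|^2\le b\le8\Theta|f|^2$ for large $T$. Define
real functions $z_n$ by
\[
z_{-1}=-1,\qquad z_0=0,\qquad z_{n+1}=bz_n-z_{n-1},
\]
and put
\[
w_n^{\rm app}=\eta\chi f_n\,(z_n+iz_{n-1})\cos\vartheta .
\]
The matrix of the recursion has norm at most $1+b\le\Lambda$, and its derivatives are
bounded. So $|\d^\alpha z_n|\le C_\alpha(1+n)^{|\alpha|}\Lambda^n$, and
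$\|w_n^{\rm app}\|_p\preceq k^pB_n$.

By \eqref{eq:symb}, up to small errors, $K'(f_n)$ replaces $f_n(z_n+iz_{n-1})$ by
$f_{n+1}(z_n+iz_{n-1}-ibz_n)$, and $E(\tau e_3)$ multiplies the result by $i$. More
precisely,
\begin{equation}\label{eq:app}
\|E(\tau e_3)K'(f_n)w_n^{\rm app}-w_{n+1}^{\rm app}\|_0\preceq k^{-1}B_n .
\end{equation}

\begin{lemma}\label{lem:ripple}
For all $p$ and $0\le n\le m$,
\[
\|w_n-w_n^{\rm app}\|_0\preceq k^{-1}B_n,\qquad\|w_n\|_p\preceq k^pB_n .
\]
\end{lemma}

\begin{proof}
Let $r_l=w_l-w_l^{\rm app}$. Suppose that for all $l\le n$, where $n<m$,
\[
\|r_l\|_0\le B_l,\qquad\|w_l\|_8\le k^{-1}.
\]
For $n=0$, this and the conclusion follow from \eqref{eq:seed} and \eqref{eq:self}.

Under this hypothesis the $\tilde v_l$ are regular. By \eqref{eq:high} and
\eqref{eq:seed}, $\|w_l\|_p\preceq e^{CT}k^p$ for $l\le n+1$. Since $B_l\ge e^{-NT}$,
\eqref{eq:self} gives $\|w_l\|_p\preceq k^pB_l$ for $l\le n$. As $B_l\le k^{-24}$ and
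$\ell^{1/10}=k^{-100}$, the right hand side of \eqref{eq:dstep} with $w=w_l$ is
$\preceq k^{-4}B_l$. Together with \eqref{eq:Kprime} and \eqref{eq:app}, this yields
\[
\|r_{l+1}\|_0\le\Lambda\|r_l\|_0+e^{o(T)}k^{-1}B_l,\qquad l\le n .
\]
Therefore $\|r_{n+1}\|_0\preceq k^{-1}B_{n+1}$. By \eqref{eq:self} again,
$\|w_{n+1}\|_p\preceq k^pB_{n+1}$, and in particular $\|w_{n+1}\|_8\preceq k^{-16}$. The
hypothesis propagates for large $T$.
\end{proof}

On $\Omega$ we have $b\ge7\Theta c_0\ge7$. So $z_n$ increases there, and
$z_{n+1}\ge(b-1)z_n\ge6\Theta c_0z_n$, with $z_1=1$. Since $6\Theta c_0=\Lambda c_0/5A^2$
and $m\le NT/\log\Lambda$, the choice \eqref{eq:Lambda} gives
\begin{equation}\label{eq:lower}
z_m\ge\Lambda^{m-1}(c_0/5A^2)^m\ge\Lambda^{m-1}k^{-1/5}\qquad\text{on }\Omega .
\end{equation}
Lemmas~\ref{lem:ref} and \ref{lem:ripple} also give
\begin{equation}\label{eq:dens}
\big\||\tilde v_m|^2-|v_m|^2-2\eta\chi|f|^2z_m\cos\vartheta\big\|_0\preceq k^{-1}B_m .
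\end{equation}

\subsection{The last focus}
Near $t=m\pi$ there is no astigmatism, and the nonlinear phase becomes large before the
focus is reached. Let $t^\sharp=m\pi-\ell^{11/4}$ and $U=E(s)v$. By \eqref{eq:outer},
$\int\omega\le C\ell^{1/4}$ between $m\pi-\ell^{5/2}$ and $t^\sharp$. Also
$|s(t^\sharp)-m\tau e_3|\le C\ell^{3/4}$. Hence $U_0=U(t^\sharp)$ satisfies
\[
\|U_0-v_m\|_4\le T^C\ell^{1/4}.
\]
The variable $\theta=\int_{t^\sharp}^tc$ ranges over $[0,\infty)$ as $t$ increases to
$m\pi$. In this variable,
\[
i\d_\theta U+\frac12\sum_j\kappa_j\d_j^2U=|U|^2U,\qquad
\kappa_1=\kappa_2=|\nu_3|,\quad\kappa_3=\nu_1^2/|\nu_3| .
\]
Here $|\nu_3|$ increases and stays in $[\ell/2,\ell]$, each $\kappa_j/|\nu_3|$ is
nonincreasing, and $\kappa_j\le2\ell^{1/2}$. Apply \eqref{eq:H} with $\rho=|U_0|^2$ to
estimate $H/|\nu_3|$. We get $\sqrt H\le T^C\ell^{1/4}(1+\theta)$.

Let $U^0=U_0e^{-i\theta\rho}$. Then
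\[
\Big(i\d_\theta+\frac12\sum\kappa_j\d_j^2-|U|^2\Big)(U-U^0)
=(|U|^2-\rho)U^0-\frac12\sum\kappa_j\d_j^2U^0 .
\]
The $L^2$ energy estimate gives
\[
\|U-U^0\|_0\le T^C\big(\ell^{1/4}(1+\theta)^2+\ell^{1/2}(1+\theta)^3\big).
\]
Let $t_*$ be the time at which $\theta=\theta_*:=k^{1/2}/B_m$. Since
$\theta_*\le k^{25}=\ell^{-1/40}$, we conclude that
\[
U(t_*)=v_me^{-i\theta_*|v_m|^2}+o(1)\qquad\text{in }L^2 .
\]
The same holds for $\tilde v$, since $\tilde v_m$ is regular. By the unitarity of
\eqref{eq:lens} and by \eqref{eq:dens},
\[
\int\tilde u(t_*)\overline{u(t_*)}=\int|f|^2e^{-i\Xi\cos\vartheta}d\xi+o(1),\qquad
\Xi=2k^{1/2}\chi|f|^2z_m\Lambda^{-m}.
\]
We have $|\nabla\Xi|\preceq k^{1/2}$, and $\Xi\ge2c_0k^{3/10}/\Lambda$ on $\Omega$ by
\eqref{eq:lower}.

Write $e^{-i\Xi\cos\vartheta}=J_0(\Xi)+\d_\vartheta\mathcal G(\Xi,\vartheta)$, where $J_0$
is the Bessel function and $\mathcal G$ is periodic in $\vartheta$. Both $\mathcal G$ and
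$\d_\Xi\mathcal G$ are bounded. An integration by parts in $\xi_1$ shows that the
contribution of $\d_\vartheta\mathcal G$ is $\preceq k^{-1/2}$. Since $|J_0|\le1$ and $J_0$
vanishes at infinity,
\[
|\langle\tilde u(t_*),u(t_*)\rangle|\le\int_{\R^3\setminus\Omega}|f|^2+o(1)\le\delta .
\]
This is assertion (3) of Proposition~\ref{prop:stage}.

For assertion (4), take $\tilde u(t_{\rm in})=u(t_{\rm in})$, and let $u'$ be the solution of
the unperturbed equation which coincides with $\tilde u$ after $J$. At time $-\ell^{5/2}$,
the profiles of $u'$ and $u$ differ by $w_0$, and $\|w_0\|_p\preceq k^p\eta$. By
Lemma~\ref{lem:prep} and the trilinear bound of Lemma~\ref{lem:tame}, the backward flow to
$t_{\rm in}$ is Lipschitz in $\Sigma^p$ near $v$, uniformly in $T$. So is the map
$v(t_{\rm in})\mapsto u(t_{\rm in})$. Thus
$\|u'(t_{\rm in})-u(t_{\rm in})\|_p\preceq k^p\eta$, which is less than $e^{(p-N)T}$ for
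large $T$. The proof of Proposition~\ref{prop:stage} is complete. \qed

\section{Proof of Theorems~\ref{theo:main} and \ref{theo:unstable}}\label{sec:proof}

For a potential as in Theorem~\ref{theo:main}, the trajectory stays at the origin, and
$Q=\mathrm{diag}(q_j)$. The function $u^\eps(t,y)=\eps^{3/4}\psi^\eps(t,\sqrt\eps y)$ solves
\eqref{eq:u} with the additional potential $\eps^{-1}W(t,\sqrt\eps y)$, and
$\langle\psi^\eps,\varphi^\eps\rangle=\langle u^\eps,u\rangle$.

Since $\Sch$ is separable, we may enlarge $\mathcal A$ and assume that it is dense. Write it
as an increasing union of bounded sets $\mathcal A_n$. We construct $q_j$ and $W$ on
successive intervals $[\mathcal T_{n-1},\mathcal T_n]$, with $\mathcal T_0=0$.

Suppose they are defined on $[0,\mathcal T_{n-1}]$, with $W$ compactly supported away from
$x=0$. On this fixed interval, the potentials $\eps^{-1}V(t,\sqrt\eps y)$ satisfy
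Assumption~\ref{hyp:V} uniformly in $\eps\in(0,1]$. So $u$ and $u^\eps$ remain in a bounded
set $\mathcal B_0\subset\Sch$, for all $a\in\mathcal A_n$. Moreover,
$|\eps^{-1}W(t,\sqrt\eps y)|\le C_p\eps^{p/2-1}|y|^p$ for every $p$. The $L^2$ energy estimate
gives, uniformly for $a\in\mathcal A_n$,
\[
\|u^\eps(\mathcal T_{n-1})-u(\mathcal T_{n-1})\|_0=\O(\eps^\infty).
\]

Apply Proposition~\ref{prop:stage} to $\mathcal B_0$, with $N=n^2+9n$, $\delta=1/n$ and a large
$T\ge\mathcal T_{n-1}$. Set
\[
\eps_n=e^{-nT},\qquad t_n=\mathcal T_{n-1}+t_*,\qquad\mathcal T_n=\mathcal T_{n-1}+6T .
\]
On $[\mathcal T_{n-1},\mathcal T_n]$, use the translated coefficients $q_j$, and
\[
W(\mathcal T_{n-1}+t,x)=\eps_nP(t,x/\sqrt{\eps_n}).
\]
For $|\alpha|\le n$, assertion (2) gives
$|\d^\alpha W|\le Ce^{(n^2/2+2n+3-N)T}$ on this interval. We take $T$ so large that this is at
most $2^{-n}$, and that
$\|u^{\eps_n}(\mathcal T_{n-1})-u(\mathcal T_{n-1})\|_0\le e^{-2NT}$. By assertion (3),
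\[
|\langle u^{\eps_n}(t_n),u(t_n)\rangle|\le\frac1n\quad\text{for all }a\in\mathcal A_n,
\qquad t_n\le7T=\frac7n\log\frac1{\eps_n}.
\]
Increasing $T$, we also have
$\eps_n^{-1}\int_0^{t_n}\|W\varphi^{\eps_n}\|_0\,dt\le\eps_n^n$ for $a\in\mathcal A_n$. This is
the bound on the residual stated in the introduction.

By assertion (1), the $q_j$ glue to smooth functions, bounded with all their derivatives. The
function $W$ is also bounded with all its derivatives, and it vanishes near $\R_+\times\{0\}$.
Since $\|\psi^\eps\|_0=\|\varphi^\eps\|_0=\|a\|_0$, we obtain \eqref{eq:fail} for
$a\in\mathcal A$.

For each $n$, the scalar product $\langle u^{\eps_n}(t_n),u(t_n)\rangle$ is continuous in
$a\in\Sch$. The set where the $\liminf$ of its modulus is zero is therefore a $G_\delta$. This
set contains $\mathcal A$, so it is dense, and \eqref{eq:fail} holds on it.
Theorem~\ref{theo:main} is proved.

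For Theorem~\ref{theo:unstable}, use assertion (4) with $p=n+1$, and solve \eqref{eq:u}
backward from $\mathcal T_{n-1}$ to $0$. By Lemma~\ref{lem:tame}, this backward flow is
Lipschitz in $\Sigma^p$ near $u$, with a constant independent of $T$ and of
$a\in\mathcal A_n$. We obtain $a_n\in\Sch$ with $|\langle u_n(t_n),u(t_n)\rangle|\le1/n$ and
\[
\|a_n-a\|_n\le Ce^{(n+1-N)T}\le e^{-7nT}\le e^{-nt_n},
\]
provided that $T$ was chosen large enough. \qed

\section{Growth of Sobolev norms and momenta}\label{sec:exp}

We prove Proposition~\ref{prop:exp}. The case $p=1$ is in \cite{CDS}. Let $p\ge2$ and
$X=1+\|u\|_p$, and let $G$ be as in \eqref{eq:G}. We have
\[
\|u\|_{L^\infty}^2\le CG,\qquad\|u\|_{L^6}\le Ce^{Ct},\qquad
\|u\|_{W^{p-1,3}}+\|u\|_{p-1}\le CX^{1-1/2p}.
\]
Denote by $\mathcal R$ any quantity bounded by $Ce^{Ct}GX^{2-1/2p}$.

Let $h=\d^\alpha u$ with $|\alpha|=p-1$. Then
$\nabla\d^\alpha(|u|^2u)=2|u|^2\nabla h+u^2\nabla\bar h+R$, where at least two factors are
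differentiated in each term of $R$. The H\"older and Gagliardo--Nirenberg inequalities give
\[
\|R\|_0\le C\|u\|_{L^\infty}\|\nabla u\|_{L^6}\|\nabla^{p-1}u\|_{L^3}
+C\|\nabla u\|_{L^6}^2\|\nabla^{p-2}u\|_{L^6}\le CGX^{1-1/2p}.
\]
The commutators with the potential are $\O(X)$ in $L^2$. Hence
\[
\frac d{dt}\|\nabla h\|_0^2=2\IM\int u^2\,\nabla\bar h\cdot\nabla\bar h+\O(X^2)+\mathcal R,
\qquad\frac d{dt}\||y|^pu\|_0^2=\O(X^2).
\]
To cancel the remaining integral, we compute
\[
\frac d{dt}\RE\int u^2\bar h^2=-\IM\int u^2\,\nabla\bar h\cdot\nabla\bar h+\mathcal R .
\]
The main term comes from $\Delta\bar h$. After one integration by parts in the terms containing
$\Delta u$ or $\Delta\bar h$, the others are bounded by the integrals of
\begin{gather*}
(|\nabla u|^2+|yu|^2+|u|^4)|h|^2,\qquad|u||\nabla u||h||\nabla h|,\\
|u|^2|h||\d^\alpha(|u|^2u)|,\qquad|u|^2|h|\,\big|[\d^\alpha,\langle Qy,y\rangle]u\big| .
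\end{gather*}
Each of these integrals is of type $\mathcal R$. In the first three, place $h$ in $L^3$, and use
$\|\d^\alpha(|u|^2u)\|_{L^3}\le C\|u\|_{L^\infty}^2\|u\|_{W^{p-1,3}}$. The last one is at most
$CG\|u\|_{p-1}^2$.

Finally, $\int|u|^2|h|^2\le Ce^{Ct}X^{2-1/p}$. So if $C_1$ is large, the quantity
\[
\mathcal E=\||y|^pu\|_0^2+\sum_{|\alpha|=p-1}\Big(\|\nabla\d^\alpha u\|_0^2
+2\RE\int u^2(\d^\alpha\bar u)^2\Big)+C_1e^{C_1t}
\]
controls $X^2+e^{C_1t}$, and it satisfies
$\dot{\mathcal E}\le C\mathcal E+Ce^{Ct}G\,\mathcal E^{1-1/4p}$. Gronwall's lemma for
$\mathcal E^{1/4p}$ and \eqref{eq:G} give $\mathcal E\le Ce^{Ct}$. \qed

\begin{thebibliography}{99}

\bibitem{BZ} N.~Burq and M.~Zworski, \emph{Instability for the semiclassical non-linear
Schr\"odinger equation}, Comm. Math. Phys. \textbf{260} (2005), 45--58.

\bibitem{Ca01} R.~Carles, \emph{Geometric optics and long range scattering for one-dimensional
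nonlinear Schr\"odinger equations}, Comm. Math. Phys. \textbf{220} (2001), 41--67.

\bibitem{Ca03} R.~Carles, \emph{Semi-classical Schr\"odinger equations with harmonic potential and
nonlinear perturbation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{20} (2003),
501--542.

\bibitem{Ca07} R.~Carles, \emph{Geometric optics and instability for semi-classical Schr\"odinger
equations}, Arch. Ration. Mech. Anal. \textbf{183} (2007), 525--553.

\bibitem{Ca11} R.~Carles, \emph{Nonlinear Schr\"odinger equation with time dependent potential},
Commun. Math. Sci. \textbf{9} (2011), 937--964.

\bibitem{Ca16} R.~Carles, \emph{On semi-classical limit of nonlinear quantum scattering}, Ann. Sci.
\'Ec. Norm. Sup\'er. \textbf{49} (2016), 711--756.

\bibitem{CDS} R.~Carles and J.~Drumond Silva, \emph{Large time behavior in nonlinear Schr\"odinger
equations with time dependent potential}, Commun. Math. Sci. \textbf{13} (2015), 443--460.

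\bibitem{CF} R.~Carles and C.~Fermanian-Kammerer, \emph{Nonlinear coherent states and Ehrenfest time
for Schr\"odinger equation}, Comm. Math. Phys. \textbf{301} (2011), 443--472; arXiv:0912.1939.

\bibitem{CCT} M.~Christ, J.~Colliander, and T.~Tao, \emph{Ill-posedness for nonlinear Schr\"odinger
and wave equations}, arXiv:math/0311048.

\bibitem{CR97} M.~Combescure and D.~Robert, \emph{Semiclassical spreading of quantum wave packets and
applications near unstable fixed points of the classical flow}, Asymptot. Anal. \textbf{14} (1997),
377--404.

\bibitem{DZ} P.~Deift and X.~Zhou, \emph{Long-time asymptotics for solutions of the NLS equation with
initial data in a weighted Sobolev space}, Comm. Pure Appl. Math. \textbf{56} (2003), 1029--1077;
numbering as in arXiv:math/0206222.

\bibitem{Gu} I.~Guarneri, \emph{The Gross--Pitaevski map as a chaotic dynamical system},
arXiv:1611.04730.

\bibitem{Ha13} L.~Hari, \emph{Coherent states for systems of $L^2$-supercritical nonlinear
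Schr\"odinger equations}, Comm. Partial Differential Equations \textbf{38} (2013), 529--573.

\bibitem{HN} N.~Hayashi and P.~I. Naumkin, \emph{Asymptotics for large time of solutions to the
nonlinear Schr\"odinger and Hartree equations}, Amer. J. Math. \textbf{120} (1998), 369--389.

\bibitem{KT} M.~Keel and T.~Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120}
(1998), 955--980.

\bibitem{PTV} F.~Planchon, N.~Tzvetkov, and N.~Visciglia, \emph{On the growth of Sobolev norms for NLS
on 2- and 3-dimensional manifolds}, Anal. PDE \textbf{10} (2017), 1123--1147.

\bibitem{WH} J.~A.~C. Weideman and B.~M. Herbst, \emph{Split-step methods for the solution of the
nonlinear Schr\"odinger equation}, SIAM J. Numer. Anal. \textbf{23} (1986), 485--507.

\bibitem{ZM} V.~E. Zakharov and S.~V. Manakov, \emph{Asymptotic behavior of non-linear wave systems
integrated by the inverse scattering method}, Soviet Phys. JETP \textbf{44} (1976), 106--112.

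\end{thebibliography}

\end{document}
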